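\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\title{Well-posedness of strong solutions of Braginskii magnetohydrodynamics up to the firehose threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study magnetized plasmas without resistivity in which momentum and heat diffuse only along the magnetic field. We prove that the compressible and incompressible Braginskii equations are locally well-posed in Sobolev spaces, for data of any size, if the effective tension of the field lines is positive. If the tension is negative somewhere, generic data admit no solution. The proof rests on the fact that the viscous stress dissipates one component of each derivative of the velocity gradient, and that a suitable weight moves the whole loss of derivatives into this component.
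\end{abstract}

\section{Introduction}

In a hot dilute plasma, such as the gas in a cluster of galaxies, a particle turns around the magnetic field many times between two collisions. Momentum and heat then diffuse along the field and hardly at all across it. The standard fluid model of this regime is Braginskii magnetohydrodynamics \cite{Br}:
\begin{equation}
\begin{gathered}
\partial_t\rho+\dv(\rho u)=0,\\
\rho Du+\nabla\left(\rho\theta+\tfrac12|B|^2\right)=B\cdot\nabla B+\dv(\sigma G),\\
DB=B\cdot\nabla u-B\dv u,\qquad \dv B=0,\\
c_v\rho D\theta+\rho\theta\dv u=\sigma\gamma+\dv(qb),\\
b=B/|B|,\qquad G=b\otimes b-\tfrac13I,\qquad \gamma=G:\nabla u,\qquad h=b\cdot\nabla\theta,
\end{gathered}\tag{Brag}\label{Brag}
\end{equation}
for $x\in\T^3=(\R/2\pi\mathbb Z)^3$. Here $\rho>0$ is the density, $u$ the velocity, $B\ne0$ the magnetic field, $\theta>0$ the temperature, $c_v>0$ a constant, and $D=\partial_t+u\cdot\nabla$. The scalar $\sigma$ is the pressure anisotropy $p_\perp-p_\parallel$, and $-qb$ is the heat flux. The unknown $U=(\log\rho,u,B,\theta)$ takes values in $\cO=\R\times\R^3\times(\R^3\setminus\{0\})\times(0,\infty)$. The system is closed by
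\begin{equation}
\sigma=\Phi(U,\gamma),\qquad q=\Psi(U,h),\qquad \nu:=\partial_\gamma\Phi>0,\qquad\kappa:=\partial_h\Psi>0,\tag{Closure}\label{Closure}
\end{equation}
with $\Phi,\Psi$ smooth on $\cO\times\R$. We also allow $\Psi\equiv0$, in which case everything that concerns $h$ and $q$ is to be omitted. \emph{Braginskii's closure} is the linear one, $\sigma=\nu\gamma$ and $q=\kappa h$, where $\nu,\kappa$ are functions of $\rho,\theta$. There is no isotropic viscosity, no isotropic conduction and no resistivity.

The obstacle to an existence theory already appears in the incompressible model
\begin{equation}
\begin{gathered}
Du+\nabla p=B\cdot\nabla B+\dv(\sigma\, b\otimes b),\qquad DB=B\cdot\nabla u,\qquad \dv u=\dv B=0,\\
\sigma=\Phi(u,B,\gamma),\qquad\gamma=b\otimes b:\nabla u,\qquad \nu=\partial_\gamma\Phi>0.
\end{gathered}\tag{IB}\label{IB}
\end{equation}
For the linear closure with constant $\nu$, the energy balance is
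\[
\frac12\frac{d}{dt}\int\left(|u|^2+|B|^2\right)+\nu\int\gamma^2=0.
\]
The stress $\nu(b\otimes b:\nabla u)\,b\otimes b$ has the form of the viscous stress of a suspension of rigid rods. For the Doi model of such suspensions, La \cite{La} observed that this stress is also dissipative in the estimates of higher derivatives, up to terms with derivatives of the orientation, and so needs no smallness assumption. This is the idea we use. In \cite{La} the error terms are absorbed by the viscosity of the solvent and by spatial diffusion of the rods. Both are absent here, and the estimate of $\partial^\alpha u$ contains
\begin{equation}
\int\sigma\,\partial^\alpha(b\otimes b):\nabla\partial^\alpha u,\tag{Loss}\label{Loss}
\end{equation}
which has one derivative too many.

This term has a physical meaning. Define the \emph{tension} $\tau$ and the ratio $a$ by
\[
\tau=|B|^2+\sigma,\qquad a=\sigma/|B|^2,\qquad\text{so that}\qquad 1+a=\tau/|B|^2.
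\]
With frozen coefficients, an Alfv\'en wave of wave vector $\xi$ has frequency given by $\rho\omega^2=\tau(b\cdot\xi)^2$. If $\tau<0$, it grows at a rate proportional to $|\xi|$. This is the firehose instability, and because of it the model has been described as ill-posed \cite{SCKHS}. Simulations often confine $\sigma$ between the firehose threshold and an upper bound, the mirror threshold \cite{SHQS,KBRS}. The calculation with plane waves leaves open whether the nonlinear problem can be solved when $\tau>0$, and whether an upper bound on $\sigma$ is needed. We show that $\tau>0$ is sufficient, and essentially necessary.

\paragraph{Notion of the solution.}
We write $\norm{\cdot}$ for the $L^2$ norm and $\norm{U}_m^2=\sum_{|\alpha|\le m}\norm{\partial^\alpha U}^2$. Throughout, $s\ge5$ is an integer, and $X^s$ is the set of $U\in H^s(\T^3)$ with values in $\cO$ and $\dv B=0$. It is an open subset of a Hilbert space. The tension $\tau(U)$ is a smooth function of $U$ and $\nabla U$.

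\begin{definition}
An $H^s$ solution on $[0,T]$ is a solution $U\in L^\infty(0,T;H^s)\cap C([0,T];H^{s-1})$ such that $U(t)\in X^s$ for all $t$, and $\gamma,h\in L^2(0,T;H^s)$.
\end{definition}

Such a solution is classical: $U\in C([0,T];C^{3,1/4})$ by interpolation, and $\partial_tU\in C([0,T];C^{1,1/4})$ by the equations. When $\tau>0$ we put
\[
N(U)=\norm{U}_{C^{3,1/4}}+\max_{\T^3}\left(\theta^{-1}+|B|^{-1}+\tau^{-1}\right).
\]
We prove the following two theorems.

\begin{theorem}\label{Main}
Let $U_0\in X^s$ and $\min\tau(U_0)>0$. There is $T>0$ such that (\ref{Brag}) has exactly one $H^s$ solution on $[0,T]$ with datum $U_0$. This solution belongs to $C([0,T];H^s)$, satisfies $\tau>0$, and is smooth if $U_0$ is. The same $T$ works for all data in a neighborhood of $U_0$ in $X^s$, and the solution depends continuously on the datum in $C([0,T];H^s)$. It can be continued, with $\tau>0$, as long as $N(U(t))$ stays bounded.
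\end{theorem}

\begin{theorem}\label{Ill}
\begin{enumerate}
\item[(a)] In the open set $\{U_0\in X^s:\min\tau(U_0)<0\}$, the data for which (\ref{Brag}) has an $H^s$ solution on some time interval form a meagre subset.
\item[(b)] For Braginskii's closure there is a $C^\infty$ datum, depending only on $x_3$, for which no $H^5$ solution on any time interval depends only on $(t,x_3)$. For this datum either existence or uniqueness fails.
\end{enumerate}
\end{theorem}

Theorem \ref{Main} needs no smallness and no upper bound on $\sigma$, so the mirror threshold plays no role in well-posedness. It also shows that a smooth limiter repairs the model. If $\Phi>-|B|^2$, for instance if $\Phi=|B|^2\tanh(\nu_0\gamma/|B|^2)$ with $\nu_0>0$, then the theorem applies to every datum in $X^s$.

\paragraph{Previous works.}
The firehose instability goes back to Chandrasekhar, Kaufman and Watson \cite{CKW} and Parker \cite{Pa}. Its effect on the Braginskii equations has been studied by linear analysis and by simulation, for example in \cite{SCKHS,KBRS,SSQK}. We are not aware of an earlier existence or uniqueness theorem for (\ref{Brag}) or (\ref{IB}). The theory of symmetric hyperbolic systems \cite{Ma} covers ideal magnetohydrodynamics. The hyperbolic--parabolic theory of Kawashima and Shizuta \cite{KS} and Serre \cite{Se} assumes that the kernel of the viscous symbol does not depend on $\xi$. Here the symbol is $\nu\,G\xi\otimes G\xi$, and this assumption fails. Results on non-resistive viscous flows, such as \cite{FMRR}, use the full Laplacian of the velocity, and results with partial dissipation, such as \cite{CW}, use directions fixed in advance.

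For rods, Lions and Masmoudi \cite{LM} exploited the sign of the viscous stress in the basic energy balance, and La \cite{La} did so for higher derivatives. Energies weighted by a tension are familiar from the motion of strings \cite{Pr}. Theorem \ref{Ill}(a) is in the spirit of the nonlinear ill-posedness results of \cite{Me,LMX}, and part (b) adapts Hadamard's classical argument for elliptic Cauchy problems. The new point is that the loss (\ref{Loss}) can be moved entirely into the one component that the viscous stress dissipates; see (\ref{C-IB}) and (\ref{C-Brag}).

\section{Well-posedness of the strong solution of (\ref{IB})}

For (\ref{IB}) we take $U=(u,B)$ and $\cO=\R^3\times(\R^3\setminus\{0\})$, add the condition $\dv u=0$ to the definition of $X^s$, and omit $\theta$ and $h$.

\begin{theorem}\label{Inc}
Theorems \ref{Main} and \ref{Ill} hold for (\ref{IB}).
\end{theorem}

We prove here the one estimate that is specific to (\ref{IB}). The rest of the proof is common to the two models, and is given from Section \ref{higher} on.

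\subsection{First order form}

We treat $\gamma$ as an additional unknown and put $Y=(U,\gamma)$. Let $\sigma'=\partial\Phi/\partial Y$, so that $\partial_j\sigma=\sigma'\partial_jY$. For a field $W$ with as many components as $Y$, let $\sigma'\nabla W$ be the vector with entries $\sigma'\partial_jW$. Since $\dv B=0$, we have $\dv(\sigma\,b\otimes b)=B\cdot\nabla(\sigma B/|B|^2)$. Therefore
\begin{equation}
B\cdot\nabla B+\dv(\sigma\,b\otimes b)=M(B\cdot\nabla B)+b\,(b\cdot\nabla\sigma),\qquad M=(1+a)I-2a\,b\otimes b.\tag{Force}\label{Force}
\end{equation}
For $V=(v,H)$ and $W=(V,P)$ define
\[
\cL(Y)W=u\cdot\nabla V-\begin{pmatrix}M(B\cdot\nabla H)+b\,(b\cdot\sigma'\nabla W)\\ B\cdot\nabla v\end{pmatrix},\qquad \cC(U)V=b\otimes b:\nabla v.
\]
Then (\ref{IB}) reads $\partial_tU+\bP\cL(Y)Y=0$ and $\gamma=\cC(U)U$, where $\bP$ is the Leray projection acting on the velocity component.

\subsection{A priori estimate}

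We use the weight $A(Y)=\operatorname{diag}(I,(1+a)I)$.

\begin{lemma}\label{LemIB}
Let $Y$ be Lipschitz, with values in a compact subset of $\cO\times\R$. There are $c_0,C>0$, depending only on this subset and on $\norm{\nabla Y}_{L^\infty}$, such that for all $W=(V,P)\in H^1$,
\[
\int AV\cdot\cL(Y)W\ge c_0\norm{P}^2-C\norm{V}^2-C\norm{P-\cC(U)V}^2.
\]
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to an error bounded by $C\norm{V}\norm{W}$. Such an error arises whenever an integration by parts puts a derivative on a coefficient. As $A$ is symmetric, $\int AV\cdot(u\cdot\nabla V)\simeq0$. In the other terms we move the derivative to $v$:
\begin{equation}
\begin{aligned}
\int AV\cdot\cL(Y)W&\simeq\int\big(M-(1+a)I\big)H\cdot(B\cdot\nabla v)+\int(\sigma'W)\,b\otimes b:\nabla v\\
&=\int\left(\sigma'W-2a\,B\cdot H\right)\,b\otimes b:\nabla v.
\end{aligned}\tag{C-IB}\label{C-IB}
\end{equation}
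The first factor is $\nu P+O(|V|)$. The second is $P-g$, where $g=P-\cC(U)V$. Since $\nu$ is bounded below, Young's inequality gives the claim.
\end{proof}

\section{A priori estimate for (\ref{Brag})}

\subsection{First order form}

Now let $Z=(\gamma,h)$ and $Y=(U,Z)$. Define $\sigma'$ and $q'$ as the derivatives of $\Phi$ and $\Psi$ with respect to $Y$. Besides (\ref{Force}) we use
\[
\dv(qb)=B\cdot\nabla\frac{q}{|B|}=b\cdot\nabla q-\frac{q}{|B|}\,b\cdot(b\cdot\nabla B).
\]
For $V=(R,v,H,\Theta)$ and $W=(V,P)$, with $P=(P_1,P_2)$, define
\[
\cL(Y)W=u\cdot\nabla V+\begin{pmatrix}
\dv v\\[2pt]
\theta\nabla R+\nabla\Theta+\rho^{-1}\left[\sum_lB_l\nabla H_l-M(B\cdot\nabla H)-G\,\sigma'\nabla W\right]\\[2pt]
B\dv v-B\cdot\nabla v\\[2pt]
c_v^{-1}\theta\dv v-(c_v\rho)^{-1}\left[b\cdot q'\nabla W-q|B|^{-1}\,b\cdot(b\cdot\nabla H)\right]
\end{pmatrix},
\]
\[
\cC(U)V=(G:\nabla v,\ b\cdot\nabla\Theta),\qquad F(Y)=\big(0,0,0,\sigma\gamma/(c_v\rho)\big).
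\]
Both models then take the form
\begin{equation}
\partial_tU+\bP\cL(Y)Y=F(Y),\qquad Y=(U,Z),\qquad Z=\cC(U)U.\tag{System}\label{System}
\end{equation}
For (\ref{Brag}), $\bP$ is the identity. For (\ref{IB}), $Z=\gamma$ and $F=0$.

In both cases the equation for $B$ in (\ref{System}) implies $\partial_t\dv B+\dv(u\dv B)=0$. Thus the constraint $\dv B=0$ is propagated by classical solutions of (\ref{System}), and we need not impose it in the estimates.

\subsection{The cancellation}

The weight for (\ref{Brag}) is
\[
A(Y)=\operatorname{diag}\left(\rho\theta,\ \rho I,\ S,\ c_v\rho/\theta\right),\qquad S=(1+a)I-\frac a2\,b\otimes b.
\]
The eigenvalues of $S$ are $1+a$ and $1+a/2$. Hence, for both models, $A$ is positive definite exactly when $\tau>0$.

\begin{lemma}\label{LemBrag}
The statement of Lemma \ref{LemIB} holds for (\ref{Brag}), with $\cO\times\R^2$ in place of $\cO\times\R$.
\end{lemma}

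\begin{proof}
We use $\simeq$ as before, and again the transport term is $\simeq0$. The acoustic terms cancel:
\[
\int\rho\theta\,(R\dv v+v\cdot\nabla R)+\int\rho\,(\Theta\dv v+v\cdot\nabla\Theta)\simeq0.
\]
The magnetic terms of the second and third rows are
\begin{align*}
&\int v\cdot\Big(\sum_lB_l\nabla H_l-M(B\cdot\nabla H)\Big)+\int SH\cdot(B\dv v-B\cdot\nabla v)\\
&\qquad\simeq\int(M-S)H\cdot(B\cdot\nabla v)+\int H\cdot(SB-B)\dv v.
\end{align*}
Now $M-S=-\frac32a\,b\otimes b$ and $SB-B=\frac12aB$. So the right-hand side equals
\[
-\frac32\int a\,(B\cdot H)\Big(b\otimes b:\nabla v-\frac13\dv v\Big)=-\frac32\int a\,(B\cdot H)\,G:\nabla v.
\]
In the viscous term we move the derivative to $v$, and in the two conduction terms we move it to $\Theta$. Altogether,
\begin{equation}
\int AV\cdot\cL(Y)W\simeq\int\Big(\sigma'W-\frac32a\,B\cdot H\Big)\,G:\nabla v+\int\frac1\theta\Big(q'W-\frac{q}{|B|}\,b\cdot H\Big)\,b\cdot\nabla\Theta.\tag{C-Brag}\label{C-Brag}
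\end{equation}
The two brackets are $\nu P_1+O(|V|)$ and $\kappa P_2+O(|V|)$. Moreover $(G:\nabla v,\,b\cdot\nabla\Theta)=P-g$, where $g=P-\cC(U)V$. Young's inequality finishes the proof.
\end{proof}

\subsection{Control of higher derivatives}\label{higher}

From here on we treat both models together. We recall the Moser inequalities \cite[Proposition 2.1]{Ma}. For $m\ge1$ and $|\alpha|\le m$,
\begin{equation}
\begin{gathered}
\norm{\partial^\alpha(\phi\psi)-\phi\,\partial^\alpha\psi}\le C\left(\norm{\nabla\phi}_{L^\infty}\norm{\psi}_{m-1}+\norm{\phi}_m\norm{\psi}_{L^\infty}\right),\\
\norm{\mathcal F(Y)}_m\le C\left(1+\norm{Y}_m\right).
\end{gathered}\tag{Moser}\label{Moser}
\end{equation}
In the second line $\mathcal F$ is smooth, and $C$ depends on a compact subset of its domain that contains the range of $Y$. Below, the constant $1$ is absorbed in $\norm{Y}_m$ or $\norm{U}_m$, because $|B|$ is bounded below.

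We state the estimate directly for the system used to construct solutions. Let $J=J_\varepsilon$ be convolution with a standard even mollifier of width $\varepsilon\le1$, and consider
\begin{equation}
\partial_tU=\bP J\big(F(\tilde Y)-\cL(\tilde Y)\tilde Y\big),\qquad\tilde U=JU,\qquad\tilde Z=\cC(\tilde U)\tilde U,\qquad\tilde Y=(\tilde U,\tilde Z).\tag{Approx}\label{Approx}
\end{equation}

\begin{proposition}\label{Apriori}
Let $m\ge5$, and let $U\in C^1([0,T];H^m)$ solve (\ref{Approx}) with $\bP U=U$. Suppose that $\tilde U$ takes values in $\cO$, $\tau(\tilde U)>0$, and $N(\tilde U)\le K$. Put
\[
E_m=\frac12\sum_{|\alpha|\le m}\int A(\tilde Y)\,\partial^\alpha U\cdot\partial^\alpha U.
\]
Then, with constants $c,C>0$ that depend on $K$ and $m$ but not on $\varepsilon$,
\begin{equation}
\norm{\partial_tU}_{C^{1,1/4}}\le C,\qquad\frac{d}{dt}E_m+c\,\|\tilde Z\|_m^2\le CE_m.\tag{Energy}\label{Energy}
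\end{equation}
\end{proposition}

\begin{proof}
The expression $F(\tilde Y)-\cL(\tilde Y)\tilde Y$ is a smooth function of $\tilde U,\nabla\tilde U,\nabla^2\tilde U$. The operators $J$ and $\bP$ are bounded on $C^{1,1/4}$, uniformly in $\varepsilon$. This gives the first bound. It follows that $A=A(\tilde Y)$ is Lipschitz in $(t,x)$. Also $E_m$ is comparable to $\norm{U}_m^2$.

Fix $|\alpha|\le m$, and let $V=\partial^\alpha U$, $P=\partial^\alpha\tilde Z$ and $W=\partial^\alpha\tilde Y=(JV,P)$. Then $\partial_tV=\bP J(f-\cL(\tilde Y)W)$, where $f=\partial^\alpha F(\tilde Y)-[\partial^\alpha,\cL(\tilde Y)]\tilde Y$. By (\ref{Moser}),
\begin{equation}
\norm{f}\le C\|\tilde Y\|_m,\qquad\|P-\cC(\tilde U)JV\|\le C\norm{U}_m.\tag{Comm}\label{Comm}
\end{equation}
For (\ref{IB}) the velocity component of $AV$ is divergence free, so $\bP$ drops out when we pair with $AV$. Therefore
\[
\frac{d}{dt}\frac12\int AV\cdot V+\int AJV\cdot\cL(\tilde Y)W=\frac12\int(\partial_tA)V\cdot V-\int[J,A]V\cdot\cL(\tilde Y)W+\int J(AV)\cdot f.
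\]
Friedrichs' commutator estimate gives $\norm{[J,A]V}_1\le C\norm{V}$. Since the coefficients of $\cL(\tilde Y)$ are Lipschitz, $\|\cL(\tilde Y)W\|_{H^{-1}}\le C\norm{W}$. So the right-hand side is at most $C\norm{U}_m(\norm{U}_m+\|\tilde Z\|_m)$.

By Lemma \ref{LemIB} or \ref{LemBrag} and (\ref{Comm}), the second term on the left is at least $c_0\norm{P}^2-C\norm{U}_m^2$. We sum over $\alpha$ and apply Young's inequality.
\end{proof}

\section{Local well-posedness}

In this section we prove Theorem \ref{Main} for both models.

\subsection{Local existence of the solution}

Fix an upper bound for $\norm{U_0}_5$, and positive lower bounds for $\theta$, $|B|$ and $\tau$ at time zero. The constants of this subsection depend on the datum only through these bounds. Choose $\eta>0$ and $\Lambda\ge1$ such that every function within distance $2\eta$ of $U_0$ in $C^1$ satisfies
\[
\theta,\ |B|,\ \tau\ge\eta,\qquad\Lambda^{-1}I\le A\le\Lambda I.
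\]
Let $\varepsilon$ be so small that $\norm{JU_0-U_0}_{C^1}\le\eta$.

\paragraph{Uniform bounds.}
The system (\ref{Approx}) is an ordinary differential equation with locally Lipschitz right-hand side on the set of $U\in H^s$ with $\bP U=U$ and $JU$ valued in $\cO$. Let $U^\varepsilon$ be its solution with datum $U_0$. As long as
\[
\norm{U^\varepsilon-U_0}_{C^1}\le\eta,\qquad\norm{U^\varepsilon}_5\le2\Lambda\norm{U_0}_5,
\]
the quantity $N(JU^\varepsilon)$ is bounded. Proposition \ref{Apriori} then gives
\[
\norm{U^\varepsilon(t)-U_0}_{C^1}\le Ct,\qquad\norm{U^\varepsilon(t)}_5\le\Lambda e^{Ct}\norm{U_0}_5,
\]
and it bounds the $H^s$ norm too. By continuity, $U^\varepsilon$ exists and obeys these bounds on an interval $[0,T]$ that does not depend on $\varepsilon$ or $s$. If $U_0\in H^m$, then $U^\varepsilon\in C^1([0,T];H^m)$, because $\partial_tU^\varepsilon$ is smooth in $x$. So (\ref{Energy}) holds on $[0,T]$ for every such $m\ge5$.

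\paragraph{Passage to the limit.}
By the Arzel\`a--Ascoli theorem and interpolation, along a subsequence $U^\varepsilon$ and $JU^\varepsilon$ converge to some $U$ in $C([0,T];H^{s'})$ for all $s'<s$. In particular they converge in $C([0,T];C^{3,1/4})$. Hence $U$ solves (\ref{System}), with $\tau\ge\eta$ and $\dv B=0$. By weak lower semicontinuity,
\begin{equation}
\sup_{[0,T]}\norm{U}_m^2+\int_0^T\norm{Z}_m^2\,dt\le C_m\norm{U_0}_m^2\qquad\text{whenever }U_0\in H^m,\ m\ge5.\tag{Tame}\label{Tame}
\end{equation}
Thus $U$ is an $H^s$ solution, and it is smooth if $U_0$ is.

\subsection{Uniqueness of the solution}

Let $U,U'$ be $H^5$ solutions on $[0,T]$, with $\tau(U)>0$. We make no assumption on $\tau(U')$. Put $V=U-U'$, $P=Z-Z'$ and $W=(V,P)$. Then
\[
\partial_tV+\bP\cL(Y)W=\bP f,\qquad f=F(Y)-F(Y')-\big(\cL(Y)-\cL(Y')\big)Y',
\]
and $P-\cC(U)V=(\cC(U)-\cC(U'))U'$. Smooth functions are Lipschitz on compact sets, and $\nabla Y'$ is bounded. Therefore
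\[
\norm{f}\le C\norm{W},\qquad\norm{P-\cC(U)V}\le C\norm{V}.
\]
We pair the equation with $A(Y)V$ and use Lemma \ref{LemIB} or \ref{LemBrag}:
\[
\frac{d}{dt}\int A(Y)V\cdot V+c\norm{P}^2\le C\norm{V}^2.
\]
Since $A(Y)$ is uniformly positive, Gr\"onwall's inequality yields
\begin{equation}
\sup_{[0,T]}\norm{U-U'}\le C\norm{U(0)-U'(0)}.\tag{Diff}\label{Diff}
\end{equation}
This proves uniqueness. The constant is uniform when $N(U)$ and $N(U')$ are bounded.

\subsection{Continuous dependence and continuation}

\paragraph{Continuous dependence.}
We follow the method of Bona and Smith \cite{BS}, in the dyadic form of \cite{IT}. Let $\Pi_k$ be the projection on frequencies $|\xi|\le2^k$. It preserves the divergence constraints. For $U_0$ in a small ball around the given datum and $k\ge k_0$, the data $U_0$ and $\Pi_kU_0$ obey common bounds of the kind fixed above. So the corresponding solutions $U$ and $U^k$ exist on a common interval $[0,T]$. Put
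\[
d_k=2^{sk}\norm{(\Pi_{k+1}-\Pi_k)U_0}+2^{-k}\norm{\Pi_{k+1}U_0}_{s+1}.
\]
By Plancherel's theorem, $U_0\mapsto(d_k)$ is Lipschitz from $H^s$ to $\ell^2$. By (\ref{Diff}) and (\ref{Tame}), the differences $w_k=U^{k+1}-U^k$ satisfy
\[
\norm{w_k}\le C2^{-sk}d_k,\qquad\norm{w_k}_{s+1}\le C2^kd_k.
\]
The part of $w_k$ at frequency $2^j$ therefore has $H^s$ norm at most $C2^{-|j-k|}d_k$. Also $U^k\to U$ in $C([0,T];L^2)$ by (\ref{Diff}). Young's inequality for sequences gives
\[
\sup_{[0,T]}\norm{U-U^n}_s^2\le C\sum_{k\ge n}d_k^2.
\]
Each $U^n$ lies in $C([0,T];H^s)$. It depends continuously on $U_0$ in this space, by interpolation between (\ref{Diff}) and (\ref{Tame}) with $m=s+1$. The right-hand side above tends to zero uniformly for $U_0$ in compact sets. Hence $U$ has the same two properties.

\paragraph{Continuation.}
Suppose that $\tau>0$ and $N(U(t))\le K$ on $[0,T^*)$, with $T^*<\infty$. Let $E_s(t)$ be the energy of Proposition \ref{Apriori}, with $Y$ in place of $\tilde Y$.

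Restart the construction at a time $t_0<T^*$. By uniqueness, the approximations converge to $U$. So $N(JU^\varepsilon)\le K+1$ for small $\varepsilon$, on any compact part of the local existence interval inside $[t_0,T^*)$. Passing to the limit in (\ref{Energy}) gives $E_s(t)\le e^{C(t-t_0)}E_s(t_0)$ there, with $C=C(K,s)$.

Every compact subinterval of $[0,T^*)$ is covered by finitely many such intervals. Hence $E_s(t)\le e^{Ct}E_s(0)$ on $[0,T^*)$. The local existence time from $U(t)$ is therefore bounded below, and $U$ extends beyond $T^*$. This completes the proof of Theorem \ref{Main}.

\section{Ill-posedness beyond the firehose threshold}

In this section we prove Theorem \ref{Ill} for both models. For (\ref{IB}) we set $\rho=1$.

\subsection{A necessary condition for existence}

Let $U_0\in X^s$, $x_0\in\T^3$ and $\xi\in\R^3$. We mark values at $(t,x)=(0,x_0)$ by a star, and assume
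\begin{equation}
\tau_*<0,\qquad\xi\cdot B_*>0,\qquad n:=\xi\times b_*\ne0.\tag{Unstable}\label{Unstable}
\end{equation}
Let $\mu=(-(1+a_*)/\rho_*)^{1/2}>0$. Fix a real $\chi\in C_c^\infty(\{0<|x|<1\})$ with $\int\chi^2=1$. In coordinates centered at $x_0$, put $\chi_\lambda(x)=\lambda^{3/4}\chi(\lambda^{1/2}x)$ for $\lambda\ge1$, and
\[
\ell_\lambda(U_0)=\int n\cdot(\xi\cdot\nabla)^s(u_0+i\mu B_0)\ \chi_\lambda\,e^{i\lambda\xi\cdot x}\,dx.
\]

\begin{proposition}\label{Nec}
If (\ref{Unstable}) holds and $U_0$ admits an $H^s$ solution on some interval $[0,T]$, then $\sup_{\lambda\ge1}\lambda^{1/2}|\ell_\lambda(U_0)|<\infty$.
\end{proposition}

\begin{proof}
Let $V=(\xi\cdot\nabla)^sU$ and $W=(\xi\cdot\nabla)^sY$. Then $V$ is weakly continuous in time with values in $L^2$, and $W\in L^2(0,T;L^2)$. As in (\ref{Comm}), we have $\partial_tV+\bP\cL(Y)W\in L^2(0,T;L^2)$.

Recall that $M=(1+a)I-2a\,b\otimes b$ and $G=b\otimes b-\frac13I$. So, modulo $L^2(0,T;L^2)$, each of
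\[
\rho Dv-(1+a)B\cdot\nabla H\qquad\text{and}\qquad\rho\,(DH-B\cdot\nabla v)
\]
is the sum of a gradient and a field $b\,\Gamma W$, where $\Gamma$ is a scalar-valued first order operator with Lipschitz coefficients. Adding $i\mu$ times the second expression to the first, we find for $z=v+i\mu H$
\begin{equation}
\rho\big(\partial_t+(u-i\mu B)\cdot\nabla\big)z-(1+a+\mu^2\rho)\,B\cdot\nabla H=\nabla\pi_1+b\,\Gamma W+f,\tag{Alfven}\label{Alfven}
\end{equation}
with some distribution $\pi_1$ and $f\in L^2(0,T;L^2)$. The coefficient $1+a+\mu^2\rho$ vanishes at $(0,x_0)$.

\emph{The test field.} Put $w=u_*-i\mu B_*$ and $\beta=\mu\,\xi\cdot B_*>0$. Define
\[
\psi=\chi_\lambda(x)\,e^{i\lambda\xi\cdot(x-tw)},\qquad\varphi=\lambda^{-1}\curl(\psi b),\qquad m_\lambda=\lambda^{3/4}e^{-\beta\lambda t}\,\mathbf 1_{\{|x|\le\lambda^{-1/2}\}}.
\]
Here $b=b(t,x)$ is the direction of the actual solution, and $b,\nabla b$ are Lipschitz in $(t,x)$. We have
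\[
\dv\varphi=0,\qquad b\cdot\varphi=\lambda^{-1}\psi\ b\cdot\curl b,\qquad\norm{m_\lambda(t)}\le Ce^{-\beta\lambda t}.
\]
The operator $\partial_t+w\cdot\nabla$ annihilates the exponential in $\psi$. Therefore
\[
|\varphi|+\lambda^{-1}|\nabla\varphi|+|\nabla(b\cdot\varphi)|\le Cm_\lambda,\qquad|(\partial_t+w\cdot\nabla)\varphi|\le C\lambda^{1/2}m_\lambda.
\]
On the support of $\varphi$ we also have
\[
|u-i\mu B-w|+|1+a+\mu^2\rho|\le C(\lambda^{-1/2}+t).
\]

\emph{The estimate.} We test (\ref{Alfven}) with $\varphi$ on $[0,T]\times\T^3$ and move all derivatives off $W$. The gradient disappears. The term $b\,\Gamma W$ contributes $O(|W|m_\lambda)$, by the bound on $\nabla(b\cdot\varphi)$. Thus
\[
\Big|\int(\rho z\cdot\varphi)(0)\,dx\Big|\le Ce^{-\beta\lambda T}+C\int_0^T\Big((\lambda^{1/2}+\lambda t)\norm{V}+\norm{W}+\norm{f}\Big)e^{-\beta\lambda t}\,dt\le C\lambda^{-1/2}.
\]
In the last step we used that $\norm{V}$ is bounded, and applied the Cauchy--Schwarz inequality in time to $\norm{W}+\norm{f}$. Finally, at $t=0$,
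\[
\rho\varphi=i\rho_*\,n\,\chi_\lambda e^{i\lambda\xi\cdot x}+O(\lambda^{-1/2}m_\lambda).
\]
This gives $|\ell_\lambda(U_0)|\le C\lambda^{-1/2}$.
\end{proof}

\subsection{Generic non-existence}

Let $\mathcal U(x_0,\xi)$ be the open set of $U_0\in X^s$ that satisfy (\ref{Unstable}). Countably many of these sets cover $\{\min\tau<0\}$. By Proposition \ref{Nec}, the data in $\mathcal U(x_0,\xi)$ that admit a solution lie in the union over $k\in\mathbb N$ of the sets
\[
\mathcal F_k=\left\{U_0\in\mathcal U(x_0,\xi):\ |\ell_\lambda(U_0)|\le k\lambda^{-1/2}\text{ for all }\lambda\ge1\right\}.
\]
Each $\ell_\lambda$ is continuous, so $\mathcal F_k$ is relatively closed. We show that it has empty interior.

Suppose that $U_0$ is an interior point, and consider
\[
w_\lambda=\lambda^{-s-1}\curl\big(\chi_\lambda\sin(\lambda\xi\cdot x)\,b_*\big).
\]
These fields are divergence free, bounded in $H^s$, and zero near $x_0$. Let $U_0^\lambda$ be obtained from $U_0$ by adding $\delta w_\lambda$ to the velocity. For a small fixed $\delta>0$, it belongs to $\mathcal F_k$ for all $\lambda$, and it has the same $n$ and $\mu$ as $U_0$. The leading part of $w_\lambda$ is $\lambda^{-s}n\,\chi_\lambda\cos(\lambda\xi\cdot x)$. Hence, as $\lambda\to\infty$,
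\[
|\ell_\lambda(U_0^\lambda)-\ell_\lambda(U_0)|=\delta\,\Big|\int n\cdot(\xi\cdot\nabla)^sw_\lambda\ \chi_\lambda e^{i\lambda\xi\cdot x}\,dx\Big|\longrightarrow\frac\delta2\,|n|^2|\xi|^{2s}>0.
\]
But the left-hand side is at most $2k\lambda^{-1/2}$. This contradiction proves Theorem \ref{Ill}(a).

\subsection{A smooth datum}

We use the following unique continuation theorem \cite[Section 17.2]{Ho}. Let $L$ be a second order elliptic operator with real Lipschitz coefficients on a connected open set. If $\zeta\in H^2_{loc}$ satisfies $|L\zeta|\le C(|\zeta|+|\nabla\zeta|)$ and vanishes on a nonempty open subset, then $\zeta\equiv0$.

Take Braginskii's closure and the datum
\[
\rho_0=\theta_0=1,\qquad B_0=(0,1,1),\qquad u_0=\big(w_0(x_3),\,-8\nu^{-1}\sin x_3,\,0\big),
\]
where $\nu$ is evaluated at $\rho=\theta=1$. The function $w_0$ is smooth and periodic, vanishes on $(-1,0)$, and does not vanish identically on $(0,1)$. Then $\tau(U_0)=2-4\cos x_3$, which is negative on $[-1,1]$.

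Suppose that an $H^5$ solution depends only on $(t,x_3)$. Then $B_3\equiv1$, and the first components of the momentum and induction equations are
\[
\rho Du_1=\partial_3\big((1+a)B_1\big),\qquad\partial_tB_1+\partial_3(u_3B_1-u_1)=0.
\]
Choose $t_1>0$ such that $\tau<0$ on $[0,t_1]\times[-1,1]$. By the second equation, there is a $C^2$ function $\zeta$ on this rectangle with
\[
\partial_3\zeta=B_1,\qquad D\zeta=u_1,\qquad\zeta(0,\cdot)=0.
\]
By the first equation,
\[
\rho D^2\zeta-\partial_3\big((1+a)\partial_3\zeta\big)=0.
\]
Since $1+a<0$, this equation is elliptic in $(t,x_3)$, and its principal coefficients are Lipschitz.

On $\{0\}\times(-1,0)$, both $\zeta$ and its first derivatives vanish. Extend $\zeta$ by zero to $(-t_1,0]\times(-1,0)$, and extend the coefficients evenly in $t$. The extension of $\zeta$ is in $H^2_{loc}$, so unique continuation gives $\zeta=0$ on the whole rectangle. Then $w_0=0$ on $(-1,1)$, a contradiction.

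If this datum had exactly one $H^5$ solution on some time interval, that solution would be invariant under translations in $x_1$ and $x_2$, which we have just excluded. This proves Theorem \ref{Ill}(b), and completes the proof of Theorem \ref{Inc}.

\begin{remark}
Stable data can reach the threshold in finite time. Take (\ref{Brag}) with Braginskii's closure, and let $u_0=0$, $\theta_0=1$, $B_0=e_3$, with $\rho_0(x_3)$ smooth and not constant. By uniqueness, the solution of Theorem \ref{Main} is invariant under translations in $x_1,x_2$ and under the half turn about $e_3$. So $u=u_3(t,x_3)e_3$, $B=e_3$ and $\sigma=\frac23\nu\,\partial_3u_3$.

Since $\partial_tu_3(0)=-\partial_3\log\rho_0$ is not constant, $\min\sigma(t_1)<0$ for some small $t_1>0$. The same $\rho,u,\theta$ solve (\ref{Brag}) with $B=\delta e_3$, for any $\delta>0$. If $\delta^2<-\min\sigma(t_1)$, this smooth solution has $\tau=\delta^2>0$ at time zero and $\min\tau<0$ at time $t_1$.
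\end{remark}

\section{Conclusion}

For the compressible and incompressible Braginskii equations, the sign of the tension $|B|^2+\sigma$ decides whether the Cauchy problem is locally well-posed in $H^s$, $s\ge5$. No condition on the size of the viscosity and no mirror condition is needed. Smooth, strictly increasing limiters that keep $\sigma>-|B|^2$ give well-posedness for all data in $X^s$. The results are local in time. They do not cover data with $\min\tau=0$, magnetic fields with zeros, or limiters that are constant beyond a threshold.

\end{document}
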